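\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Nakano's bound for class groups]{An unbounded improvement of
Nakano's bound for the ranks of class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n$ and every signature $(r_1,r_2)$, a theorem of Nakano
provides infinitely many number fields whose class group contains
$(\Z/n)^{r_2+1}$. We show that $r_2+1$ can be replaced by $r_2+e$, for
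any $e$, as soon as the degree exceeds a bound which depends on $e$
alone. In particular, every finite abelian group with $e$ generators
embeds in the class groups of totally real fields of every degree
beyond this bound. In degrees $d\le 10$ and $d=12$ we reach the rank
$\lfloor 3d/2\rfloor-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field of degree $d\ge2$ with $r_1$ real and $r_2$
complex places, and let $n\ge 2$ be an integer. The $n$-rank
$\rk_n\Cl(F)$ of the class group of $F$ is the largest $r$ such that
$\Cl(F)$ has a subgroup isomorphic to $(\Z/n)^r$. It is conjectured to
be unbounded when $n$ and $d$ are fixed and $F$ varies. This follows
from class field theory when $n$ divides $d$, but is wide open in
general. See \cite[\S1]{BG} and the survey \cite{GLs}. The best general
result dates from 1985. Extending work of Yamamoto \cite{Y} on quadratic
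fields and of Azuhata and Ichimura \cite{AI}, Nakano \cite{N1} proved
that, {\it for every $n$ and every signature}, infinitely many fields
satisfy
\begin{equation}\label{nak}
\rk_n\Cl(F)\ge r_2+1.
\end{equation}

The improvements of \eqref{nak} in the literature concern special values
of $n$ or of $d$. Levin \cite{L} obtained the bound
$\lfloor (d+1)/2\rfloor+d/(n-1)-n$, which is better when $d\ge n^2$.
Nakano \cite{N2} reached the rank $2$ for cyclic cubic fields. J.~and
P.~Gillibert \cite{GG} reached the rank $d-1$, for $n$ prime to $6$, with
Galois fields whose group is a finite subgroup of
${\rm PGL}_2(\Q)$, so that $d\in\{2,3,4,6,8,12\}$. Thus, for totally real
fields of prime degree $d\ge5$ and a large prime $n$, the best published
bound known to us is $1$.\footnote{In composite degrees one can also
form composita of fields of smaller degree. The fields in part (i) of
the Main Theorem have no proper subfield other than $\Q$.}

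In this paper we prove that the term $1$ in \eqref{nak} can be replaced
by a quantity which tends to infinity with $d$, {\it uniformly in $n$ and
in the signature}.

\begin{maintheorem}
{\rm (i)} For every integer $e\ge1$ there is an integer $d_0(e)$ with the
following property. Let $r_1,r_2\ge0$ satisfy $d=r_1+2r_2\ge d_0(e)$, and
let $n\ge2$ be arbitrary. Then there are infinitely many number fields
$F$ of signature $(r_1,r_2)$, whose normal closure has Galois group
$S_d$, such that
$$
\rk_n\Cl(F)\ge r_2+e.
$$

{\rm (ii)} Let $3\le d\le10$ or $d=12$, and let $n\ge2$ be arbitrary.
Then there are infinitely many totally real fields of degree $d$ with
$\rk_n\Cl(F)\ge d-1$, and infinitely many fields of degree $d$ with
$$
\rk_n\Cl(F)\ge\lfloor 3d/2\rfloor-1.
$$
\end{maintheorem}

For example, (ii) gives the ranks $5$, $6$, $9$ and $17$ in degrees $4$,
$5$, $7$ and $12$, where \eqref{nak} gives $3$, $3$, $4$ and $7$.

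The fields are defined by equations $P(y)=c/(1-t^n)$ with $t\in\Q$, where
$P$ is a polynomial of degree $d$ with $d$ distinct rational roots. If
$P-c$ is a product of $m$ distinct irreducible polynomials, one obtains
the rank $r_2+m-1$ (Proposition \ref{class}). This step follows known
lines. Split polynomials are used in \cite{AI}, Hilbert's irreducibility
theorem in \cite{BL,L,GL}, a totally ramified point for the control of
the bad primes in \cite{GL,BG}, and split fibres of Galois coverings of
the line in \cite{GG}. Part (ii) follows on applying it to the known
ideal solutions of the Prouhet--Tarry--Escott problem.

The main work lies in Proposition \ref{poly}, which states that in every
sufficiently large degree there is a polynomial with distinct rational
roots which takes the same nonzero value at $e$ rational points. A
{\it rational function} with rational zeros and poles and with prescribed
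values at $e$ points, up to a common factor, comes from an alternating
product over the vertices of a cube. This is a form of Prouhet's device,
known in discrete tomography as a switching component \cite{HT}. The
difficulty is to remove the poles while keeping the zeros rational and
distinct. We do so by means of a finite configuration of lattice points
which has the same projection in $e$ directions (Proposition \ref{tomo}).

\section{Setting and notation}

For an abelian group $M$, we write $M[n]$ for its $n$-torsion subgroup.
The group of roots of unity of a number field $F$ is denoted by $\mu_F$.
On $\R^2$ we use the standard scalar product $\langle\ ,\ \rangle$ and
norm $|\ |$.

We use Hilbert's irreducibility theorem in the following form. Let $k$ be
a number field. If a geometrically integral curve over $k$ is a finite
covering of the $t$-line, then its fibre over $t\in k$ is the spectrum of
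a field for all $t$ outside a thin subset of $k$. Likewise, the Galois
group of a polynomial over $k(t)$ is preserved by specialization outside
a thin set \cite[\S3.3]{S}. The intersection with $\Q$ of a thin subset
of $k$ is thin in $\Q$ \cite[Proposition 3.2.1]{S}. Finally, for every
finite set $\Sigma$ of primes, the complement of a thin subset of $\Q$ is
dense in $\R\times\prod_{\ell\in\Sigma}\Q_\ell$. This follows from
\cite[Theorem 3.5.3]{S} and weak approximation.

A complex polynomial $P$ of degree $d$ is called {\it Morse} if it has
$d-1$ distinct critical values. This is a Zariski open condition on monic
polynomials of degree $d$. If $P\in\Q[y]$ is Morse, then $P(y)-T$ has
Galois group $S_d$ over $\Qbar(T)$ \cite[\S4.4]{S}.

We also use Gordan's theorem \cite[\S7.8]{Sch}: if finitely many vectors
in a $\Q$-vector space satisfy no nontrivial linear relation with
nonnegative coefficients, then some linear form is positive on all of
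them.

It suffices to prove part (i) of the Main Theorem for $e\ge3$, and we fix
such an $e$. We also fix primitive, pairwise nonproportional vectors
$w_1,\dots,w_e\in\Z^2$ of the same length $\rho>1$. To find them, take
$k$ distinct primes $\pi_i\bar\pi_i\equiv1\pmod 4$, with $2^k\ge e$, and
form the products in $\Z[\sqrt{-1}\,]=\Z^2$ which contain exactly one of
$\pi_i,\bar\pi_i$ for each $i$. Both coordinates of
$w_j=(w_{j1},w_{j2})$ are nonzero, and the rational numbers
$$
b_j=-w_{j2}/w_{j1}\qquad(1\le j\le e)
$$
are distinct. If $K$ is a field containing $\Q$ and $a\in K$ is different
from all the $b_j$, we set
$$
[a]=\left(\frac{a-b_j}{a-b_1}\right)_{2\le j\le e}\in(K^\times)^{e-1}.
$$
Thus, for $P=\prod_i(y-a_i)$, the coordinates of $\prod_i[a_i]$ are the
quotients $P(b_j)/P(b_1)$.

\section{Proof of the Main Theorem}

Call a tuple $h=(h_1,\dots,h_e)$ of functions $\Z\to\R$ {\it balanced} if
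$h_1+\dots+h_e=0$. For such a tuple, for $x\in\Z^2$ and for $r\ge0$, put
$$
H_h(x)=\sum_{j=1}^e h_j(\langle w_j,x\rangle),\qquad
\|h\|_r=\max_{j}\max_{|q|\le r}|h_j(q)|.
$$
Note that $H_h(0)=0$. Since $w_j$ is primitive, for each $q\in\Z$ the
lattice points on the line $\langle w_j,x\rangle=q$ are the points
\begin{equation}\label{line}
x=q\rho^{-2}w_j+(l+\beta_{j,q})\,w_j^{\perp}\qquad(l\in\Z).
\end{equation}
Here $w_j^\perp$ is $w_j$ rotated through a right angle and
$\beta_{j,q}$ is a real number.

\begin{lemma}\label{growth}
There are positive constants $r_0\ge\rho$, $C$ and $A$ with the following
property. If $h$ is balanced and $H_h(x)\ge0$ for all $x\in\Z^2$ with
$|x|\le R$, then
$$
\|h\|_r\le Cr^A\|h\|_{r_0}\qquad(r_0\le r\le R).
$$
\end{lemma}

\begin{proof}
Put $\gamma_0=\max_{j\ne k}|\langle w_j,w_k\rangle|/\rho^2$. Then
$\gamma_0<1$, and we fix $\gamma$ with $\gamma_0<\gamma<1$. Choose
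$r_0\ge\rho$ so that $|q|>r_0$ implies
$$
\gamma_0|q|+\rho^2/2\le\gamma|q|\quad\text{and}\quad
|q|/\rho+\rho/2\le|q|.
$$
Let $r_0<|q|\le r\le R$ and $1\le k\le e$. By \eqref{line}, there is a
lattice point $x$ with $\langle w_k,x\rangle=q$ at distance at most
$\rho/2$ from $q\rho^{-2}w_k$. It satisfies $|x|\le R$, and
$|\langle w_j,x\rangle|\le\gamma r$ for $j\ne k$. Hence $H_h(x)\ge0$
gives
$$
h_k(q)\ge-(e-1)\|h\|_{\gamma r}.
$$
This holds for every $k$, and $\sum_kh_k(q)=0$. Consequently
$|h_k(q)|\le e^2\|h\|_{\gamma r}$, and so
$$
\|h\|_r\le\max\left(\|h\|_{r_0},\,e^2\|h\|_{\gamma r}\right).
$$
The lemma follows on applying this inequality at most
$1+\log(r/r_0)/\log(1/\gamma)$ times.
\end{proof}

\begin{lemma}\label{zero}
If $h$ is balanced and $H_h\ge0$ on $\Z^2$, then $H_h=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{growth}, $h_j(q)=O((1+|q|)^A)$. Therefore the series below
converge absolutely for $s\ge\rho$, and \eqref{line} gives
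$$
\sum_{x\in\Z^2}H_h(x)\exp(-\pi|x|^2/s^2)
=\sum_{q\in\Z}\exp(-\pi q^2/\rho^2s^2)\sum_{j=1}^e h_j(q)\,\vartheta_{j,q}(s),
$$
where
$\vartheta_{j,q}(s)=\sum_{l\in\Z}\exp(-\pi\rho^2(l+\beta_{j,q})^2/s^2)$.
By Poisson summation,
$$
\vartheta_{j,q}(s)=\frac{s}{\rho}\left(1+O\!\left(\exp(-\pi s^2/\rho^2)\right)\right)
$$
uniformly in $j$ and $q$. The main terms cancel because $h$ is balanced.
Thus the sum is $O(s^{A+2}\exp(-\pi s^2/\rho^2))$, which tends to $0$ as
$s\to\infty$. On the other hand, each term on the left is nonnegative and
tends to $H_h(x)$. Hence $H_h(x)=0$ for all $x$.
\end{proof}

\begin{proposition}\label{tomo}
There are vectors $x_1,\dots,x_N\in\Z^2$, not necessarily distinct, which
span $\Q^2$ and are such that the multiset
$$
\{\langle w_j,x_1\rangle,\dots,\langle w_j,x_N\rangle\}
$$
is the same for all $j=1,\dots,e$.
\end{proposition}

\begin{proof}
We first find a nonempty list of nonzero vectors with the second
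property. Suppose that there is none. Let $\delta_q$ be the
characteristic function of $q\in\Z$. Then the vectors
$$
\left(\delta_{\langle w_j,x\rangle}-\delta_{\langle w_1,x\rangle}\right)_{2\le j\le e}
\qquad(x\in\Z^2,\ x\neq0)
$$
satisfy no nontrivial relation with nonnegative rational coefficients.
For each integer $R\ge r_0$, apply Gordan's theorem to those with
$|x|\le R$. The resulting linear form is given by functions
$h_2,\dots,h_e$ on $\Z$. Setting $h_1=-h_2-\dots-h_e$, we obtain a
balanced tuple $h^R$ such that
\begin{equation}\label{pos}
H_{h^R}(x)>0\qquad(0<|x|\le R).
\end{equation}

Let $\mathcal N$ be the space of balanced tuples $g$ with $H_g=0$, and
put
$$
\Delta(h)=\inf_{g\in\mathcal N}\|h-g\|_{r_0}.
$$
This is the distance to a subspace in the finite-dimensional space of
tuples of functions on $\Z\cap[-r_0,r_0]$. So the infimum is attained,
and $\Delta$ is continuous for pointwise convergence. Since $r_0\ge\rho$,
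the number $H_h((1,0))$ depends only on the restriction of $h$ to
$[-r_0,r_0]$. Hence \eqref{pos} shows that $\Delta(h^R)>0$. After
subtracting an element of $\mathcal N$ from $h^R$ and multiplying by a
positive number, which preserves \eqref{pos}, we may assume that
$$
\|h^R\|_{r_0}=\Delta(h^R)=1.
$$
Now Lemma \ref{growth} gives $\|h^R\|_r\le Cr^A$ for $r_0\le r\le R$.
Therefore a subsequence of the $h^R$ converges pointwise to a balanced
tuple $h$ with $H_h\ge0$ on $\Z^2$ and $\Delta(h)=1$. But
$h\in\mathcal N$ by Lemma \ref{zero}, a contradiction.

It remains to see that a list of this kind spans $\Q^2$. If $x_i=t_ix$
for all $i$, with $x\ne0$, then comparing the largest absolute values in
the $e$ multisets shows that $|\langle w_j,x\rangle|$ is independent of
$j$. Up to sign, at most two vectors of length $\rho$ have a given value
of $|\langle\,\cdot\,,x\rangle|$. This contradicts $e\ge3$.
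\end{proof}

We now turn this configuration into a moving set of distinct points on
the line for which the product of the $[a]$ is constant.

\begin{lemma}\label{const}
There are an element $\kappa\in(\Q^\times)^{e-1}$, a rational function
field $\Q(Z,\Xi)$ in a variable $Z$ and a finite set of further variables
$\Xi$, and pairwise distinct nonconstant elements
$\alpha_1=Z,\alpha_2,\dots,\alpha_k$ of this field, such that
$$
[\alpha_1][\alpha_2]\cdots[\alpha_k]=\kappa.
$$
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be as in Proposition \ref{tomo} and let
$Y_1,\dots,Y_N$ be variables. For $\sigma\in S_N$, define
$$
(U_\sigma,V_\sigma)=\sum_{i=1}^N Y_{\sigma(i)}\,x_i,\qquad
\alpha_\sigma=U_\sigma/V_\sigma.
$$
The linear forms $U_\sigma$ and $V_\sigma$ are independent because the
$x_i$ span $\Q^2$. So $\alpha_\sigma$ is nonconstant. The polynomial
$$
\prod_{\sigma\in S_N}w_{j1}(U_\sigma-b_jV_\sigma)
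=\prod_{\sigma\in S_N}\sum_{i=1}^N Y_{\sigma(i)}\langle w_j,x_i\rangle
$$
depends only on the multiset of the $\langle w_j,x_i\rangle$, and is
therefore independent of $j$. It follows that
$\prod_\sigma[\alpha_\sigma]$ is constant.

Let $\alpha_1=\alpha_{\rm id},\alpha_2,\dots,\alpha_k$ be the distinct
functions among the $\alpha_\sigma$. They form the orbit of $\alpha_1$
under permutation of the variables, so each of them occurs for exactly
$N!/k$ values of $\sigma$. Thus a power of $[\alpha_1]\cdots[\alpha_k]$ is
constant, and hence this product is itself constant. Finally, take
$Z=\alpha_1$, and let $\Xi$ consist of $V_{\rm id}$ and of $N-2$ linear
forms which complete $U_{\rm id},V_{\rm id}$ to a basis.
\end{proof}

Let $\lambda=(\lambda_2,\dots,\lambda_e)$ be a tuple of variables.

\begin{lemma}\label{signed}
There are a finite set $\xi$ of further variables and disjoint finite
subsets $A^+,A^-$ of $\Q(\lambda,\xi)$ such that any two distinct
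elements of $A^+\cup A^-$ are algebraically independent over $\Q$ and
$$
\prod_{a\in A^+}[a]\prod_{a\in A^-}[a]^{-1}=\lambda.
$$
\end{lemma}

\begin{proof}
Take variables $\xi_{jl}$ for $2\le j\le e$, $1\le l\le e$ and $l\ne j$.
Fix $j$ for the moment. For a subset $I$ of
$\{1,\dots,e\}\setminus\{j\}$ and for $s\in\{1,\lambda_j\}$, put
$$
a_{j,I}(s)=\frac{b_j+s\sum_{l\in I}\xi_{jl}b_l}{1+s\sum_{l\in I}\xi_{jl}},
\qquad
D_i(I,s)=b_j-b_i+s\sum_{l\in I}\xi_{jl}(b_l-b_i).
$$
For $I\neq\emptyset$ all the $D_i(I,s)$ are nonzero, and the coordinates
of $[a_{j,I}(s)]$ are the quotients $D_i(I,s)/D_1(I,s)$. Set
$$
\Pi_i(s)=\prod_{I\ne\emptyset}D_i(I,s)^{(-1)^{|I|}}.
$$
If $i\ne j$, then $D_i(I\cup\{i\},s)=D_i(I,s)$. The factors therefore
cancel in pairs, except for the one with $I=\{i\}$, and
$\Pi_i(s)=(b_j-b_i)^{-1}$. On the other hand, $D_j(I,s)=sD_j(I,1)$ and
$\sum_{I\ne\emptyset}(-1)^{|I|}=-1$, so $\Pi_j(s)=s^{-1}\Pi_j(1)$.
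Consequently
\begin{equation}\label{cube}
\prod_{I\ne\emptyset}\left([a_{j,I}(1)]\,[a_{j,I}(\lambda_j)]^{-1}\right)^{(-1)^{|I|}}
\end{equation}
has $j$-th coordinate $\lambda_j$ and all other coordinates equal to $1$.
Multiply \eqref{cube} over $j=2,\dots,e$, and let $A^\pm$ consist of the
functions which occur with exponent $\pm1$.

The function $a_{j,I}(1)$ involves exactly the variables $\xi_{jl}$ with
$l\in I$, and $a_{j,I}(\lambda_j)$ involves exactly these and
$\lambda_j$. One sees this by setting all but one of the $\xi_{jl}$ equal
to $0$. These sets of variables are nonempty and pairwise different. So,
given two of our functions, both are nonconstant and one involves a
variable which the other does not. Hence they are algebraically
independent, and in particular distinct.
\end{proof}

\begin{proposition}\label{section}
There are an integer $d_1$, a finite set $\eta$ of further variables, and
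pairwise distinct nonconstant elements $a_1,\dots,a_{d_1}$ of
$\Q(\lambda,\eta)$ such that
$$
[a_1][a_2]\cdots[a_{d_1}]=\lambda.
$$
\end{proposition}

\begin{proof}
For each $a\in A^-$, take a new copy $\Xi_a$ of the variables $\Xi$ of
Lemma \ref{const}. For $a\in A^+$, put $\Xi_a=\emptyset$. Let $\eta$
consist of $\xi$ and all the $\Xi_a$.

If $a\in A^-$, the substitution $(Z,\Xi)\mapsto(a,\Xi_a)$ is an embedding
of fields. So the elements $\alpha_2(a,\Xi_a),\dots,\alpha_k(a,\Xi_a)$
are distinct and nonconstant, and
$$
[\alpha_2(a,\Xi_a)]\cdots[\alpha_k(a,\Xi_a)]=\kappa\,[a]^{-1}.
$$
Let $a_1,\dots,a_{d_1}$ be the list of all these elements, for
$a\in A^-$, together with the elements of $A^+$. The members of the list
which come from a given $a\in A^+\cup A^-$ are nonconstant elements of
$\Q(a,\Xi_a)$. If $a\ne a'$, then $a,a',\Xi_a,\Xi_{a'}$ are algebraically
independent, whence $\Q(a,\Xi_a)\cap\Q(a',\Xi_{a'})=\Q$. Thus the $a_i$
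are pairwise distinct. By Lemma \ref{signed},
$$
\prod_i[a_i]=\kappa^{|A^-|}\lambda.
$$
Since $\kappa$ is constant, the substitution
$\lambda\mapsto\kappa^{-|A^-|}\lambda$ is an automorphism of
$\Q(\lambda,\eta)$. Applying it to the $a_i$ completes the proof.
\end{proof}

Now define
$$
d_0(e)=d_1+e+4.
$$

\begin{proposition}\label{poly}
For every $d\ge d_0(e)$, there are a monic Morse polynomial $P\in\Q[y]$
of degree $d$ with $d$ distinct rational roots and a number
$c\in\Q^\times$ such that $P-c$ is squarefree and
$$
P(b_1)=\dots=P(b_e)=c.
$$
\end{proposition}

\begin{proof}
In the affine space with coordinates $(\lambda,\eta)$, let $\Omega$ be
the nonempty open set on which the $\lambda_j$ are nonzero and the
functions $a_i$ of Proposition \ref{section} are regular, pairwise
distinct and different from the $b_j$. Put $\lambda_1=1$. At each point
of $\Omega$, the polynomial $P_0=\prod_{i}(y-a_i)$ satisfies
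$P_0(b_j)=\lambda_jP_0(b_1)\ne0$.

For $z=(z_1,\dots,z_{d-d_1})$, put $R_z=\prod_i(y-z_i)$ and
$\lambda_j(z)=R_z(b_1)/R_z(b_j)$. Consider the points $(z,\eta)$ such
that no $R_z(b_j)$ vanishes and $(\lambda(z),\eta)\in\Omega$. At such a
point, the polynomial $P=P_0R_z$ takes the same nonzero value $c$ at
$b_1,\dots,b_e$. Let $\Omega'$ be the set of those points at which, in
addition, $P$ is Morse and both $P$ and $P-c$ are squarefree. This is a
Zariski open subset of an affine space over $\Q$, and any rational point
of $\Omega'$ gives a polynomial as required. So it suffices to show that
$\Omega'(\C)$ is not empty.

Fix a complex point $(\lambda,\eta)$ of $\Omega$, and hence $P_0$. Choose
a monic $R_1\in\C[y]$ of degree $d-d_1$ with $R_1(b_j)=\lambda_j^{-1}$
for all $j$. Let $Q=\prod_j(y-b_j)$, and let $S$ range over the
four-dimensional space of complex polynomials of degree at most $3$.
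Since $d-d_1\ge e+4$, the polynomial $R_1+QS$ is monic of degree $d-d_1$.
It equals $R_z$ for some complex $z$ with $\lambda(z)=\lambda$. The
corresponding polynomial is
$$
P=P_0R_1+WS,\qquad W=P_0Q.
$$
Here $W$ is squarefree, and $c=P_0(b_1)$ does not depend on $S$. We
exclude three sets of polynomials $S$, each of dimension at most $3$.

(a) If $y$ is one of the finitely many roots of $W$, then $W'(y)\ne0$. So
the condition $P'(y)=0$ defines a hyperplane.

(b) If $W(y)\ne0$, the affine map $S\mapsto(P(y),P'(y),P''(y))$ is
surjective. So the condition $P'(y)=0$, together with any one of
$P(y)=0$, $P(y)=c$ and $P''(y)=0$, defines a set of dimension $2$. The
union over $y$ has dimension at most $3$.

(c) If $y\ne y'$ and $W(y)W(y')\ne0$, the affine map
$$
S\mapsto(P(y),P'(y),P(y'),P'(y'))
$$
is bijective, by Hermite interpolation. So the conditions
$P'(y)=P'(y')=0$ and $P(y)=P(y')$ define a line. The union over $(y,y')$
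has dimension at most $3$.

Any $S$ outside these sets gives a point of $\Omega'(\C)$.
\end{proof}

The integer $n$ has played no part so far. It enters in the next
proposition, which is a variant of the specialization results of
\cite{BL,L,GL,BG}. We give the proof, since we need to prescribe the
signature and to allow every $n$.

\begin{proposition}\label{class}
Let $P\in\Q[y]$ be monic of degree $d\ge2$ with $d$ distinct rational
roots. Let $c\in\Q^\times$ be such that $P-c$ is a product of $m\ge2$
distinct monic irreducible polynomials. Let $\tau_0$ be a real number
outside the closed interval with endpoints $0$ and $c$, such that
$P-\tau_0$ is squarefree with exactly $r_1=d-2r_2$ real roots. Then, for
every $n\ge2$, there are infinitely many fields $F$ of signature
$(r_1,r_2)$ with
$$
\rk_n\Cl(F)\ge r_2+m-1.
$$
If $P$ is Morse, they may be chosen so that their normal closure has
Galois group $S_d$.
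\end{proposition}

\begin{proof}
It suffices to find one such field for each $n$. Indeed, replacing $n$ by
its powers then gives fields with unbounded class number.

Put $s=d+m-2$. Write $P(P-c)=f_1\cdots f_{s+2}$ with distinct monic
irreducible $f_i$, numbered so that $f_{s+1}$ divides $P-c$ and
$f_{s+2}=y-a$ divides $P$. Define
$$
\psi=\frac{P-c}{P},\qquad
u_i=\frac{f_i}{(y-a)^{\deg f_i}}\quad(1\le i\le s).
$$
Note that $u_i(\infty)=1$. We shall take $F=\Q(\theta)$, where
$\psi(\theta)=t^n$, that is,
\begin{equation}\label{field}
P(\theta)=\frac{c}{1-t^n},
\end{equation}
for a suitable $t\in\Q^\times$ with $t^n\ne1$.

\smallskip
{\it Local conditions.} The hypothesis on $\tau_0$ gives $1-c/\tau_0>0$.
If $t$ is close in $\R$ to the positive $n$-th root of this number, then
\eqref{field} has exactly $r_1$ real solutions.

Let $\Sigma$ be a finite set of primes outside which the $f_i$ have
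integral coefficients and their pairwise resultants are units. We claim
that, if $t$ is close enough to $1$ in $\Q_\ell$ for each
$\ell\in\Sigma$, then
\begin{equation}\label{val}
\ord_{\mathfrak p}u_i(\theta)\equiv0\pmod n
\end{equation}
for all $i$ and all primes $\mathfrak p$ of $F$.

If $\mathfrak p$ lies above $\Sigma$, then \eqref{field} forces $\theta$
to be $\mathfrak p$-adically large. So $u_i(\theta)$ is close to $1$ and
is a unit at $\mathfrak p$. Suppose that $\mathfrak p$ does not lie above
$\Sigma$. If $\ord_{\mathfrak p}\theta<0$, then again every $u_i(\theta)$
is a unit. Otherwise all the $f_i(\theta)$ are integral at $\mathfrak p$,
and at most one of them is not a unit. The valuation of that one is
$\pm\ord_{\mathfrak p}\psi(\theta)=\pm n\ord_{\mathfrak p}t$. This proves
\eqref{val}.

\smallskip
{\it Irreducibility conditions.} For the moment, let $t$ be a variable
related to $y$ by $t^n=\psi(y)$. Since $\psi$ has a simple zero,
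$\Qbar(y,t)$ is cyclic of degree $n$ over $\Qbar(y)$. It therefore has
degree $d$ over $\Qbar(t)$.

Let $p$ be a prime factor of $n$, and let $u=\prod_iu_i^{k_i}$ with
$0\le k_i<p$ and the $k_i$ not all zero. Then $u$ is not a $p$-th power
in $\Qbar(y,t)$. Otherwise, by Kummer theory, $u\psi^{l}$ would be a
$p$-th power in $\Qbar(y)$ for some integer $l$. Its order at a root of
$f_{s+1}$ would give $p\mid l$, and its order at a root of $f_i$ would
then give $p\mid k_i$ for each $i\le s$. Thus the equations
$t^n=\psi(y)$ and $v^p=u(y)$ define a geometrically integral covering of
the $t$-line of degree $pd$.

Let $E$ be a cyclotomic field containing the $n$-th roots of all roots of
unity of degree at most $d$. Apply Hilbert's irreducibility theorem over
$E$ to the finitely many coverings just described. We find that, for
$t\in\Q$ outside a thin set, $F$ has degree $d$ and, for all $p$ and $u$
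as above, $u(\theta)$ is not a $p$-th power in $E(\theta)$. By the choice
of $E$,
\begin{equation}\label{indep}
u(\theta)\notin\mu_F\cdot(F^\times)^p.
\end{equation}

Suppose that $P$ is Morse. The splitting field of $P(y)-T$ over
$\Qbar(T)$ has group $S_d$, and it is unramified at $T=0$ because $P$ is
squarefree. The extension $\Qbar(t)/\Qbar(T)$ given by $T=c/(1-t^n)$ is
totally ramified at $T=0$. So the two extensions are linearly disjoint,
and \eqref{field} has group $S_d$ over $\Qbar(t)$, hence over $\Q(t)$.
After enlarging the thin set, its specializations have group $S_d$ as
well.

By the density statement recalled in \S2, some $t\in\Q$ outside the thin
set satisfies the local conditions. We fix such a $t$.

\smallskip
{\it The Selmer group.} Let $G=F^\times/\mu_F$, which is torsion-free,
and put
$$
\Sel_n(F)=\{x\in G:\ \ord_{\mathfrak p}x\equiv0\!\!\pmod n
\text{ for all }\mathfrak p\}/G^n.
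$$
Sending $x$ to the class of the $n$-th root of the ideal $(x)$, and using
Dirichlet's unit theorem, we obtain an exact sequence
\begin{equation}\label{sel}
0\to(\Z/n)^{r_1+r_2-1}\to\Sel_n(F)\to\Cl(F)[n]\to0.
\end{equation}
By \eqref{val}, the $u_i(\theta)$ define elements of $\Sel_n(F)$. Suppose
that $\prod_iu_i(\theta)^{k_i}\in G^n$ with $k_i\in\Z$, and let $p$ be a
prime factor of $n$. By \eqref{indep}, $p$ divides every $k_i$. Since $G$
is torsion-free, $\prod_iu_i(\theta)^{k_i/p}\in G^{n/p}$. Repeating the
argument, we find that $n$ divides every $k_i$. Thus $\Sel_n(F)$ contains
$(\Z/n)^s$.

The sequence \eqref{sel} splits, because $\Z/n$ is injective as a module
over itself. By the structure theorem for finite abelian groups,
$$
\rk_n\Cl(F)\ge s-(r_1+r_2-1)=r_2+m-1. \qedhere
$$
\end{proof}

We can now prove part (i) of the Main Theorem. Let $d\ge d_0(e)$, and let
$P$ and $c$ be as in Proposition \ref{poly}. The squarefree polynomial
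$P-c$ has degree $d>e$ and at least $e$ rational roots. So it has
$m\ge e+1$ irreducible factors.

Since $P$ has $d$ distinct real roots, its critical points are
$\lfloor d/2\rfloor$ local minima with negative values and
$\lfloor(d-1)/2\rfloor$ local maxima with positive values. These values
are distinct because $P$ is Morse. Let $\tau_0$ move away from $0$ along
the half-line which does not contain $c$. The number of real roots of
$P-\tau_0$ starts at $d$ and drops by $2$ at each critical value. Hence
every $r_2$ with $0\le r_2\le\lfloor(d-1)/2\rfloor$ occurs. The remaining
case, where $d$ is even and $r_2=d/2$, occurs when $\tau_0$ is large and
negative. Proposition \ref{class} now gives the bound
$r_2+m-1\ge r_2+e$ in every signature, with Galois group $S_d$.

For part (ii), suppose that $X\ne X'$ are sets of $d$ integers whose
power sums agree in degrees $1,\dots,d-1$. By Newton's identities,
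$P=\prod_{a\in X}(y-a)$ and $\prod_{a\in X'}(y-a)$ differ by a nonzero
constant $c$. The following such pairs are known; see
\cite[Chapter 11]{B} and \cite{BLP}.
$$
\begin{array}{r|l|l}
d&X&X'\\ \hline
3&\{-3,1,2\}&-X\\
4&\pm\{3,11\}&\pm\{7,9\}\\
5&\{-8,-7,1,5,9\}&-X\\
6&\pm\{4,9,13\}&\pm\{1,11,12\}\\
7&\{-51,-33,-24,7,13,38,50\}&-X\\
8&\pm\{2,16,21,25\}&\pm\{5,14,23,24\}\\
9&\{-98,-82,-58,-34,13,16,69,75,99\}&-X\\
10&\pm\{99,100,188,301,313\}&\pm\{71,131,180,307,308\}\\
12&\pm\{22,61,86,127,140,151\}&\pm\{35,47,94,121,146,148\}
\end{array}
$$
In each case Proposition \ref{class} applies with $m=d$. A small $\tau_0$
of sign opposite to that of $c$ gives $r_2=0$ and the rank $d-1$. A large
negative $\tau_0$ gives $r_2=\lfloor d/2\rfloor$ and the rank
$\lfloor3d/2\rfloor-1$. The proof of the Main Theorem is complete.

\begin{remark}
The integer $d_0(e)$ is computable, since a configuration as in
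Proposition \ref{tomo} can be found by a finite search. But it is very
large, and we have not estimated it. If sets $X$ and $X'$ as above exist
for every $d$, which is a form of the open Prouhet--Tarry--Escott
problem, then part (ii) holds in every degree. Since $m\le d$,
Proposition \ref{class} can never give more than $r_2+d-1$. So the
conjecture that $\rk_n\Cl(F)$ is unbounded for all fixed $n$ and $d$ lies
beyond this method, and it remains open.
\end{remark}

\end{document}
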